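\documentclass[letterpaper,10pt,twocolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newenvironment{pf}[1][Proof]{\par\vspace{1ex}\noindent{\itshape #1:}\hspace{0.5em}}{\hfill$\blacksquare$\par\vspace{1ex}}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\dt}{\tfrac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\name}[1]{{\bf\emph{(#1)}}}

\title{Undetectable Attacks in Structured Cyber-Physical Systems:\\ Exact Size and Efficient Computation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
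The security of a cyber-physical system can be measured by the number of state equations and sensors that an adversary must corrupt to remain undetected. This paper determines that number, for generic parameters, in a class that contains all structured descriptor systems with independent entries, as well as Laplacian networks with nodal and relative measurements. First, we show that the linking criterion of Pasqualetti, D\"orfler, and Bullo fails in general, even for their power network model, and we replace it by a condition on partitions of the state variables. Second, we give exact formulas for the smallest undetectable attack, with known and with unknown initial state. Third, we evaluate these formulas in polynomial time for all structured descriptor systems with independent entries and for power networks with angle, frequency, and flow meters. Finally, we show that the problem becomes intractable in several natural extensions of the model.
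\end{abstract}

\section{Introduction}
A monitor that knows the dynamics of a plant can expose attacks that every static test would miss, but it cannot expose all of them. Pasqualetti, D\"orfler, and Bullo \cite{PDB} made this limitation precise for descriptor systems $E\dot x=Ax+u_x$, $y=Cx+u_y$, in which every equation and every sensor may be corrupted. By \cite[Theorem 4.5]{PDB}, the smallest undetectable attack set has size
\begin{equation}\label{eq:alpha}
\alpha=\min_{s\in\C,\;x\neq0}\ \|(sE-A)x\|_0+\|Cx\|_0 ,
\end{equation}
where $\|\cdot\|_0$ counts nonzero entries. By \cite[Theorem 4.6]{PDB}, all attacks on $k$ components are identifiable exactly when $\alpha>2k$.

The main structural result of \cite{PDB}, Theorem 5.3, asserts that a regular system with parameters in a polytope is generically left-invertible if and only if the attack inputs are linked to the outputs by disjoint paths. It assumes a known initial state and examines one attack set at a time. One would like to read the number $\alpha$ itself from the interconnection structure, under the physical constraints on the parameters, and without enumerating attack sets.

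\noindent\textbf{Related work.}
For state-space systems with independent parameters, the linking criterion is due to van der Woude \cite{W91}, who also counted the generic invariant zeros \cite{W99}. The generic rank and zeros of a fixed pencil with rank-one parameter dependence can be studied by matroid methods \cite{Lov,Mur}.

Minimum attack sizes are known as security indices \cite{ST}. With known initial state, the index of an actuator is NP-hard to compute and has a graph-theoretic upper bound \cite{MTJS}. Gracy, Milo\v{s}evi\'c, and Sandberg \cite{GMS} prove that it is generic, compute it by exhaustive search, and leave efficient computation to future work. The closest results to ours are those of Weerakkody et al. They give graph conditions that exclude all attacks of a given size, with known \cite{WLSS} and unknown \cite{WLS} initial state, for state-space networks with independent parameters.

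For static models, the index of a meter in a power network is NP-hard to compute \cite{HJJSS}. Generic versions of the static problem have been treated by submodular minimization \cite{KJTT}, by vertex connectivity \cite{ZGP}, and by matchings \cite{ZZ}. The partition function used below is that of hypergraphic matroids \cite{FKK}, whose cogirth is computable in polynomial time \cite{Kir}. Our minimization step follows known techniques for partition problems \cite{BBM,BCKS}.

\noindent\textbf{Contributions.}
First, we disprove \cite[Theorem 5.3]{PDB} as stated, and we show that no criterion based on its digraph can cover all polytopes. We introduce a class of network systems that admits an exact criterion, and we give conditions under which this criterion reduces to linkings.

Second, we determine the smallest undetectable attack for every system in the class. For known initial state we do so for each prescribed target (Theorem \ref{thm:known}). Our main result, Theorem \ref{thm:main}, gives the generic value of $\alpha$. It needs no assumption on self-loops, on the index of $(E,A)$, or on left-invertibility, and it allows symmetric Laplacian couplings and relative sensors.

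Third, we compute these quantities in polynomial time under a connectivity assumption on each equation (Theorem \ref{thm:alg}). The assumption holds for every system with independent entries and for power networks. If $E$ itself contains Laplacian couplings, our formula for $\alpha$ remains exact, but the algorithm evaluates it only to within one.

Fourth, we show that the connectivity assumption cannot be dropped under the Exponential Time Hypothesis, and that protecting or duplicating sensors that read several states makes the problem NP-hard (Theorem \ref{thm:hard}).

\noindent\textbf{Paper organization.}
Section \ref{sec:motiv} gives the counterexamples, and Section \ref{sec:model} sets up the model. Section \ref{sec:main} proves the formulas, and Section \ref{sec:comp} studies their computation. Section \ref{sec:ex} applies them, and Section \ref{sec:concl} lists what remains open.

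\section{Motivating examples}\label{sec:motiv}
\subsection{Power networks}
The power network model of \cite{PDB} is
\begin{equation}\label{eq:power}
\begin{aligned}
\dot\delta&=\omega,\\
M\dot\omega&=-D\omega-\mathcal L_{\rm gg}\delta-\mathcal L_{\rm gl}\theta,\\
0&=-\mathcal L_{\rm lg}\delta-\mathcal L_{\rm ll}\theta .
\end{aligned}
\end{equation}
Here $\delta$ and $\omega$ are the generator angles and frequencies, $\theta$ contains the bus angles, $M$ and $D$ are diagonal, and $\mathcal L$ is the Laplacian of a connected grid with line weights $w_{uv}$. Eliminating $\omega$ and writing $x=(\delta,\theta)$ leaves one equation for each node:
\begin{equation}\label{eq:second}
M_v\ddot x_v+D_v\dot x_v+\sum\nolimits_u w_{uv}(x_v-x_u)=0,
\end{equation}
with $M_v=D_v=0$ at the buses. Each line weight occurs in two equations, so the matrix entries are dependent.

\subsection{Failure of the linking criterion}
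The digraph of \cite{PDB} has an arc $x_j\to x_i$ whenever $E_{ij}$ or $A_{ij}$ is not a fixed zero, and analogous arcs for inputs and outputs.

\begin{example}\name{Constrained parameters}\label{ex:power}
In \eqref{eq:power}, measure all frequencies and attack the first block, so that $\dot\delta=\omega+u$. The paths $u_i\to\delta_i\to\omega_i\to y_i$ form a complete linking. Let $\varphi\not\equiv0$ be smooth and zero for $t\le0$. Since $\mathcal L\mathbf 1=0$, the signals $\delta=\varphi\mathbf 1$, $\theta=\varphi\mathbf 1$, $\omega=0$, $u=\dot\varphi\mathbf 1$ solve the equations with $y=0$. Thus no admissible realization is left-invertible.
\end{example}

\begin{example}\name{Independent parameters}\label{ex:index}
The system $\lambda_1\dot x_1=\lambda_2x_2+u$, $0=\lambda_3x_1$, $y=\lambda_4x_1$ is generically regular and has the linking $u\to x_1\to y$. Its output is identically zero.
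\end{example}

The proof in \cite{PDB} sets to zero the entries outside a linking. This step leaves the polytope in Example \ref{ex:power} and destroys regularity in Example \ref{ex:index}. If the nonzero entries in Example \ref{ex:power} are made independent, then the digraph is unchanged, but the system becomes generically left-invertible by Corollary \ref{cor:link}. Hence that digraph does not determine the answer.

\section{Mathematical modeling of network systems and attacks}\label{sec:model}
\noindent\textbf{Model of network systems.}
We collect all equations and sensors as the $m$ rows of one polynomial matrix with $n$ columns. For a descriptor system this matrix is $\left[\begin{smallmatrix}sE-A\\ C\end{smallmatrix}\right]$. Let $V=\{0,1,\dots,n\}$, where $0$ is the \emph{ground}, and put $x_0=0$ for every state vector $x$. Each row $r$ is assigned a vertex $a(r)\in V$, its \emph{anchor}. We write $e_r$ for the $r$-th unit vector.

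\begin{definition}\name{Network matrix}
A network matrix is a sum of \emph{terms}
\[
P(s,\lambda)=\sum_{k=1}^N\lambda_k\,s^{\varepsilon_k}\,b_kc_k^\T ,
\]
where $\varepsilon_k\ge0$ is an integer and $c_k^\T x=x_{u_k}-x_{v_k}$ for two distinct \emph{ends} $u_k,v_k\in V$. Each term is either
\begin{enumerate}
\item \emph{private}, with $b_k=e_r$; or
\item \emph{reciprocal}, with $b_k=e_r-e_{r'}$, $a(r)=u_k$, $a(r')=v_k$.
\end{enumerate}
The rows of a term are those where $b_k$ is nonzero. A term is \emph{static} if $\varepsilon_k=0$, and \emph{dynamic} otherwise.
\end{definition}

The matrix $P(0,\lambda)$ is again a network matrix, and so is the submatrix $P_R$ formed by any set $R$ of rows. A statement holds for \emph{generic} $\lambda$ if it holds outside the zero set of a nonzero polynomial. It then holds on an open dense subset of every full-dimensional polytope of parameters, such as the positive orthant. We often omit $\lambda$ from the notation.

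\begin{remark}\name{Systems covered}\label{rem:cover}
An independent entry of $E$, $A$, or $C$ in column $v$ is a private term with ends $v,0$. A line in \eqref{eq:second} is a static reciprocal term, with equation $v$ anchored at $v$. Pipes between junctions or tanks and resistors are of the same kind, while a capacitor between two nodes is a dynamic reciprocal term. Angle, frequency, and line flow meters are, up to a gain, rows with one private term.

The first-order model \eqref{eq:power} is also covered. Rescaling its first block of rows and the variables $\omega_i$ frees the unit coefficients without changing any attack set. Replace $\omega_i$ by the variable $\eta_i=\delta_i+\omega_i$, and anchor the $i$-th swing equation at $\delta_i$. Then, in each row, all terms have a common end.
\end{remark}

\noindent\textbf{Model of attacks.}
Suppose that an attacked and an unattacked trajectory produce the same measurements. Their difference $x$ satisfies $P(\dt)x=u$, where $u$ is the attack signal up to the sign of its sensor components.

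\begin{definition}\name{Undetectable attack sets}
A set $K$ of rows is \emph{undetectable} if there is a smooth $x:\R\to\R^n$, $x\not\equiv0$, such that $P(\dt)x$ vanishes outside $K$. If also $x(t)=0$ for $t\le0$, then $x$ is a \emph{perfect attack} on $K$, and $K$ is \emph{perfectly undetectable}.
\end{definition}

The two notions correspond to an unknown and a known initial state. Let $\alpha$ and $\beta$ be the respective minimum sizes of $K$. As in \eqref{eq:alpha}, $\alpha=0$ means that the system is unobservable even without an attack. Let $\beta_{uv}$ be the minimum size of a set that carries a perfect attack with $x_u-x_v\not\equiv0$. Let $\beta_r$ be the minimum size when instead the attack signal in row $r$ must be nonzero. The latter is the index of \cite{MTJS,GMS} when all rows are exposed. The following facts are standard.

\begin{lemma}\name{Algebraic tests}\label{lem:alg}
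Let $R$ be the complement of $K$, and let $\ell(s)$ be a polynomial row vector.
\begin{enumerate}
\item $K$ is undetectable if and only if $P_R(s)x=0$ for some $s\in\C$ and $x\in\C^n\setminus\{0\}$.
\item Some perfect attack on $K$ has $\ell(\dt)x\not\equiv0$ if and only if some polynomial vector $z(s)$ has $P_Rz=0$ and $\ell z\ne0$.
\end{enumerate}
\end{lemma}
\begin{pf}
(i) Given $s$ and $x$, use the real or the imaginary part of $e^{st}x$. If no such pair exists, the Smith form gives $P_R$ a polynomial left inverse, so only the zero trajectory is possible.

(ii) Given $z$, use $z(\dt)\varphi$, where $\varphi\not\equiv0$ is smooth and compactly supported in $(0,\infty)$. If no such $z$ exists, then $g\ell=hP_R$ for a polynomial $g\neq0$ and a polynomial row $h$. So $\ell(\dt)x$ solves a homogeneous differential equation and vanishes for $t\le0$. It is therefore zero.
\end{pf}

In particular, $\alpha=\min_{s,\,x\ne0}\|P(s)x\|_0$. Also, $K$ is perfectly undetectable exactly when $P_R$ has deficient column rank over $\R(s)$. For a regular descriptor system, this says that the system with inputs in $K$ is not left-invertible.

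\section{Partition conditions for undetectable attacks}\label{sec:main}
\subsection{Preliminary notions}
Throughout, $\pi$ is a partition of $V$ into $d(\pi)+1\ge2$ parts. The vectors $x$ that are constant on each part, with $x_0=0$, form a space $H_\pi$ of dimension $d(\pi)$. The \emph{level partition} of $x\neq0$ consists of the level sets of $(x_0,\dots,x_n)$.

We say that $\pi$ \emph{cuts} a term if its ends lie in different parts, and that $\pi$ cuts a row if it cuts a term of that row. Uncut rows vanish on $H_\pi$. If $\nu(\pi)$ rows are cut, the \emph{surplus} of $\pi$ is
\[
f(\pi)=\nu(\pi)-d(\pi).
\]
Let $f_0$ be the surplus for the static matrix $P(0)$, and put
\[
\sigma=\min_\pi f(\pi),\qquad \sigma_0=\min_\pi f_0(\pi)\le\sigma .
\]
Minima over empty sets are $+\infty$. We write $d$, $\nu$ when $\pi$ is clear.

Consider the graph whose vertices are the cut rows and whose edges are the cut reciprocal terms. An \emph{island} of $\pi$ is a connected component in which no row has a cut private term. The rows of an island sum to zero on $H_\pi$. An island is \emph{resonant} if the anchors of its rows lie in pairwise distinct parts and at least one of its edges is dynamic.

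For a set $I$ of cut rows, let $W(\pi,I)$ be the set of $\lambda\in\C^N$ such that $P_I(1,\lambda)x=0$ for some $x$ with level partition $\pi$. Its codimension is that of its Zariski closure.

\begin{lemma}\name{Exceptional parameters}\label{lem:dim}
\begin{enumerate}
\item If $I$ contains no island, then $W(\pi,I)$ has codimension at least $|I|-d+1$.
\item If $Q$ is an island whose anchors meet $j$ parts, then $W(\pi,Q)$ has codimension at least $|Q|-j+1\ge1$. Membership in it depends only on the parameters of the edges of $Q$.
\end{enumerate}
\end{lemma}
\begin{pf}
Fix $x$ with level partition $\pi$, so that $c_k^\T x\neq0$ exactly for the cut terms. The image of the linear map $\lambda\mapsto P_I(1,\lambda)x$ is spanned by the restrictions to $I$ of the vectors $b_k$ of the cut terms. Take $z\in\C^I$ and extend it by zero. It annihilates this image if and only if it vanishes on each row with a cut private term and has equal values on the two rows of each cut reciprocal term. Such vectors are the combinations of the indicator vectors of the islands contained in $I$. So the rank of the map is $|I|$ minus the number of these islands.

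(i) Scale $x$ to equal $1$ on a fixed part not containing $0$. It then ranges over a variety of dimension $d-1$. The pairs $(x,\lambda)$ with $P_I(1,\lambda)x=0$ form a set of dimension at most $(d-1)+N-|I|$, which projects onto $W(\pi,I)$.

(ii) The vector $P_Q(1,\lambda)x$ involves only the parameters of the edges of $Q$ and the differences between the $j\ge2$ distinct values of $x$ at the anchors. By translating and scaling these values we may fix two of them at $0$ and $1$. This leaves $j-2$ variables, and the rank is $|Q|-1$. The same count gives codimension at least $(|Q|-1)-(j-2)$.
\end{pf}

The next lemma supplies all our lower bounds.

\begin{lemma}\name{Support bounds}\label{lem:supp}
For generic $\lambda$ there is a finite set $S\subset\C$ such that every $x\in\C^n\setminus\{0\}$, with level partition $\pi$, satisfies:
\begin{enumerate}
\item $\|P(s)x\|_0\ge f(\pi)+1$ for all $s\notin S$;
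\item $\|P(0)x\|_0\ge f_0(\pi)+1$;
\item $\|P(s)x\|_0\ge f(\pi)-1$ for all $s\neq0$, and $\|P(s)x\|_0\ge f(\pi)$ for all $s\ne0$ if $\pi$ has no resonant island.
\end{enumerate}
\end{lemma}
\begin{pf}
Define $\lambda^{(s)}_k=s^{\varepsilon_k}\lambda_k$, so that $P(s,\lambda)=P(1,\lambda^{(s)})$. Let $J$ be the set of cut rows in which $P(s)x$ vanishes. Then $\|P(s)x\|_0=\nu-|J|$, and $\lambda^{(s)}\in W(\pi,I)$ for all $I\subseteq J$. There are finitely many pairs $(\pi,I)$.

(i) Let $q\neq0$ be a polynomial that vanishes on every set $W(\pi,I)$ of positive codimension, and take $q(\lambda)\neq0$. The polynomial $s\mapsto q(\lambda^{(s)})$ is nonzero at $s=1$. Let $S$ be its set of roots. If $|J|\ge d$, then $J$ contains an island, or a set of $d$ rows with no island. In both cases Lemma \ref{lem:dim} gives $s\in S$.

(ii) Apply (i) to the constant network matrix $P(0)$.

(iii) Suppose that $W$ has codimension at least two. The parameters $\lambda$ with $\lambda^{(s)}\in W$ for some $s\ne0$ form the image of $W\times(\C\setminus\{0\})$ under $(\mu,s)\mapsto\mu^{(1/s)}$. This image has dimension less than $N$, so a generic $\lambda$ avoids it. By Lemma \ref{lem:dim}, $J$ therefore contains none of the following:
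\begin{itemize}
\item a set of $d+1$ rows that includes no island;
\item an island with two anchors in the same part;
\item two islands, since these impose nontrivial conditions on disjoint sets of parameters.
\end{itemize}
Nor does $J$ contain an island $Q$ whose edges are all static, since then $\lambda^{(s)}\in W(\pi,Q)$ would imply $\lambda\in W(\pi,Q)$. So $J$ contains at most one island, and that island is resonant. If there is none, then $|J|\le d$. If there is one, removing one of its rows shows that $|J|\le d+1$.
\end{pf}

\subsection{Smallest attacks with known initial state}
Let $\sigma(u,v)$ be the minimum of $f(\pi)$ over the partitions that put $u$ and $v$ in different parts.

\begin{theorem}\name{Perfect attacks}\label{thm:known}
For every network matrix and generic $\lambda$, the following hold.
\begin{enumerate}
\item A set $K$ is perfectly undetectable if and only if some partition $\pi$ cuts fewer than $d(\pi)$ rows outside $K$.
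\item If $\sigma\ge0$, then
\begin{gather*}
\beta=1+\sigma,\qquad\beta_{uv}=1+\sigma(u,v),\\
\beta_r=1+\min\{f(\pi):\pi\text{ cuts row }r\}.
\end{gather*}
\end{enumerate}
\end{theorem}

Statement (i) is the replacement for the linking criterion. It is a rank condition of the type studied in \cite{Lov,Mur}. With $K=\emptyset$, it says that $P$ has full column rank generically if and only if $\sigma\ge0$. In particular, $\sigma\ge0$ for every regular descriptor system. General structured input matrices $B$, $D$ are handled by applying this test to $\left[\begin{smallmatrix}sE-A&-B\\C&D\end{smallmatrix}\right]$.

\begin{pf}[Proof of Theorem \ref{thm:known}]
Let $R$ be the complement of $K$.

(i) If such a $\pi$ exists, then $P_R$ has a kernel in $H_\pi$ at every $s$. Conversely, let $z\ne0$ be a polynomial vector with $P_Rz=0$, and choose $s\notin S$ with $z(s)\ne0$. By Lemma \ref{lem:supp}(i), at most $d-1$ rows cut by the level partition of $z(s)$ vanish at $z(s)$. These include all the cut rows in $R$.

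(ii) Let $\ell$ be the functional $x_u-x_v$, or row $r$. For generic $\lambda$, it is nonzero on $H_\pi$ exactly when $\pi$ separates $u$ from $v$, or cuts $r$, respectively. Suppose that $P_Rz=0$ and $\ell z\ne0$. Choose $s\notin S$ with $\ell(s)z(s)\neq0$, and let $\pi$ be the level partition of $z(s)$. Then $\ell$ is nonzero on $H_\pi$, and $|K|\ge\|P(s)z(s)\|_0\ge f(\pi)+1$.

Conversely, let $\ell$ be nonzero on $H_\pi$. Since $P$ has full column rank over $\R(s)$, its cut rows span the dual of $H_\pi$ over that field. Extend $\ell$ to a basis using $d-1$ cut rows. Some polynomial vector $z$ with values in $H_\pi$ is annihilated by these rows and has $\ell z\ne0$. Then $Pz$ has at most $\nu-d+1$ nonzero entries, and Lemma \ref{lem:alg}(ii) applies. Finally, $\beta=\min_{v\ne0}\beta_{v0}$.
\end{pf}

\subsection{Smallest attacks with unknown initial state}
When the initial state is unknown, the attacker can also choose the frequency $s$. A dynamic term helps in this only if it affects the zeros of the system.

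\begin{definition}\name{Masked term}
A term is \emph{masked} if some partition of surplus zero cuts all rows of the term but does not cut the term itself.
\end{definition}

No term is masked when $\sigma\ge1$. Define
\begin{align*}
\sigma_1&=\min\{f(\pi):\pi\text{ cuts an unmasked dynamic term}\},\\
\sigma_2&=\min\{f(\pi):\pi\text{ has a resonant island}\}.
\end{align*}

\begin{theorem}\name{Smallest undetectable attack}\label{thm:main}
For every network matrix and generic $\lambda$,
\begin{equation}\label{eq:main}
\alpha=\max\big\{0,\ \min\{\sigma_0+1,\ \sigma_1,\ \sigma_2-1\}\big\}.
\end{equation}
\end{theorem}

The three quantities in \eqref{eq:main} describe three strategies. The attacker can use a constant signal, excite a zero created by a dynamic term, or excite an internal mode of an island. The third is unavailable when all reciprocal terms are static, as in \eqref{eq:power} and in every system with independent entries. In that case $\sigma_2=\infty$, and for $\sigma_0\ge0$ the formula says that $\alpha=\sigma_0$ if $\sigma_1=\sigma_0$, and $\alpha=\sigma_0+1$ otherwise.

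The theorem also decides whether a given set $K$ is undetectable: apply it to the matrix without the rows in $K$, and check whether the result is zero.

The proof uses the \emph{contraction} $P/k$ of a term $k$. To form it, identify the two ends of $k$ and discard the terms whose ends become equal. Then delete the row of $k$ if $k$ is private, or replace its two rows by their sum if $k$ is reciprocal. The result is a network matrix. Over $\F=\R(s,\lambda)$, it represents the map $\ker c_k^\T\to\F^m/\F b_k$ induced by $P$.

\begin{lemma}\name{Unmasked terms}\label{lem:mask}
Let $\sigma\ge0$.
\begin{enumerate}
\item A term $k$ is unmasked if and only if every partition has nonnegative surplus for $P/k$, that is, if and only if $P/k$ is injective over $\F$.
\item Let $\pi$ cut $k$. If $k$ is unmasked, then some $d\times d$ minor of the restriction of $P$ to $H_\pi$ involves $\lambda_k$. The converse holds if $f(\pi)=0$.
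\end{enumerate}
\end{lemma}
\begin{pf}
(i) The partitions for $P/k$ are the partitions of $V$ that do not cut $k$. Contraction lowers the surplus of such a partition by one if it cuts all rows of $k$, and leaves the surplus unchanged otherwise. This proves the first equivalence. The second follows from Theorem \ref{thm:known}(i).

(ii) Choose a real basis $h_1,\dots,h_d$ of $H_\pi$ with $c_k^\T h_1=1$ and $c_k^\T h_i=0$ for $i\ge2$. The minors are the coordinates of $Ph_1\wedge\dots\wedge Ph_d$. This product is affine in $\lambda_k$, with coefficient $s^{\varepsilon_k}\,b_k\wedge Ph_2\wedge\dots\wedge Ph_d$. Hence some minor involves $\lambda_k$ if and only if $P/k$ is injective on $H_\pi\cap\ker c_k^\T$, with scalars extended to $\F$. By (i), this holds when $k$ is unmasked.

Now let $f(\pi)=0$. The common kernel of the uncut rows contains $H_\pi$. It has dimension at most $d$, because $P$ is injective and has only $d$ other rows. So it equals $H_\pi$. Since $b_k$ is supported on cut rows, every $x$ with $Px\in\F b_k$ lies in $H_\pi$. Thus injectivity of $P/k$ on $H_\pi\cap\ker c_k^\T$ implies its injectivity, and $k$ is unmasked.
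\end{pf}

\begin{pf}[Proof of Theorem \ref{thm:main}]
\emph{(Upper bounds)} Take $\pi$ with $f_0(\pi)=\sigma_0$. Any $d-1$ rows have a common nonzero null vector in $H_\pi$. Choose $d-1$ of the cut rows of $P(0)$, or all of them if there are fewer. This gives $\alpha\le\max\{0,\sigma_0+1\}$. It proves the theorem if $\sigma_0<0$, so assume from now on that $\sigma\ge\sigma_0\ge0$.

Let $\pi$ cut an unmasked dynamic term $k$. By Lemma \ref{lem:mask}, some $d\times d$ minor $\Delta(s,\lambda)$ of $P$ on $H_\pi$ involves $\lambda_k$, while $\Delta(0,\lambda)$ does not. For generic $\lambda$, the polynomial $\Delta(\cdot,\lambda)$ is therefore nonconstant and has a complex root. At that root, $d$ cut rows annihilate a nonzero vector of $H_\pi$. Hence $\alpha\le f(\pi)$, and so $\alpha\le\sigma_1$.

Let $\pi$ have a resonant island $Q$, so that $|Q|\le d+1$. On $H_\pi$, the rows in $Q$ apply the Laplacian of the graph $Q$, with edge weights $\lambda_ks^{\varepsilon_k}$, to the values at the anchors. By the matrix-tree theorem, all cofactors of this Laplacian equal the sum, over spanning trees, of the products of the edge weights. Every edge lies in a spanning tree, so this sum is generically nonconstant in $s$. At one of its roots the Laplacian has rank at most $|Q|-2$. The rows in $Q$ then vanish on a subspace of $H_\pi$ of dimension at least $d-|Q|+2\ge1$. A nonzero vector in this subspace annihilates $d-|Q|+1$ further cut rows, or all of them if there are fewer. Hence $\alpha\le\max\{0,\nu-d-1\}$, and so $\alpha\le\max\{0,\sigma_2-1\}$.

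\emph{(Lower bound)} Let $x\neq0$ have level partition $\pi$, and put $w=\|P(s)x\|_0$. Suppose that $w\le\sigma_0$ and $w<\sigma_2-1$. We must show that $w\ge\sigma_1$.

By Lemma \ref{lem:supp}(ii), $P(s)x\neq P(0)x$. So $s\neq0$, and $\pi$ cuts a dynamic term. If $\pi$ had a resonant island, Lemma \ref{lem:supp}(iii) would give $w\ge f(\pi)-1\ge\sigma_2-1$. It has none, and the same lemma gives
\[
w\ge f(\pi)\ge\sigma\ge\sigma_0\ge w .
\]
Thus $w=f(\pi)=\sigma$. If $\sigma\ge1$, no term is masked, and $w\ge\sigma_1$.

If $\sigma=0$, then $P(s)x=0$, and exactly $d$ rows are cut. Their determinant $\Delta$ on $H_\pi$ is a nonzero polynomial, because $P$ is injective over $\F$, and it vanishes at $(s,\lambda)$. If $\Delta$ involved no dynamic parameter, it would be independent of $s$ and nonzero at our generic $\lambda$. So it involves the parameter of some dynamic term, which is necessarily cut. That term is unmasked by Lemma \ref{lem:mask}(ii). Hence $\sigma_1\le f(\pi)=w$.
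\end{pf}

\section{Computation of the smallest attacks}\label{sec:comp}
\subsection{A polynomial-time algorithm}
View each term as an edge joining its ends. We make the following assumption:
\begin{itemize}
\item[(A1)] in each row, the terms form a connected graph on their ends, and so do the static terms.
\end{itemize}
Empty graphs count as connected. Assumption (A1) holds if, in each row, all terms have a common end. It therefore holds for all systems with independent entries and for the power network models in Remark \ref{rem:cover}.

\begin{theorem}\name{Efficient computation}\label{thm:alg}
Under (A1), the numbers $\sigma$, $\sigma(u,v)$, $\sigma_0$, and
\[
\hat\alpha=\max\{0,\min\{\sigma_0+1,\sigma_1\}\}
\]
can be computed in deterministic polynomial time from the list of terms. So can the indices in Theorem \ref{thm:known}(ii). For generic $\lambda$, we have $\hat\alpha-1\le\alpha\le\hat\alpha$. If all reciprocal terms are static, then $\alpha=\hat\alpha$, and a smallest undetectable set can be found in polynomial time.
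\end{theorem}

We use two facts about a submodular set function $h$ given by an evaluation oracle \cite[Chapters 45 and 48]{Sch}. It can be minimized in polynomial time. Its Dilworth truncation, whose value at $Z$ is the minimum of $\sum_ih(X_i)$ over all partitions of $Z$ into nonempty sets $X_i$ and is $0$ at $\emptyset$, is submodular and can be evaluated in polynomial time.

\begin{pf}[Proof of Theorem \ref{thm:alg}]
For each row $r$ with at least one term, let $V_r$ be the set of ends of its terms, and fix $v_r\in V_r$. By (A1), a partition cuts $r$ exactly when no part contains $V_r$. The function
\[
\rho(X)=\big|\{r: v_r\in X\}\big|-\big|\{r: V_r\subseteq X\}\big|
\]
is submodular, since the first count is modular and the second is supermodular. Also, $\nu(\pi)=\sum_{X\in\pi}\rho(X)$, so
\[
f(\pi)=1+\sum\nolimits_{X\in\pi}(\rho(X)-1).
\]
Let $g$ be the Dilworth truncation of $\rho-1$. Singling out the part $Z$ that contains $u$, we obtain
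\[
\sigma(u,v)=\min\{\rho(Z)+g(V\setminus Z):u\in Z\subseteq V\setminus\{v\}\}.
\]
This is a submodular minimization over the subsets of $V\setminus\{u,v\}$. It yields $\sigma=\min_{v\ne0}\sigma(0,v)$, and $\beta_r$ by minimizing over the terms of row $r$. The same procedure applied to $P(0)$ yields $\sigma_0$.

If $\sigma<0$, then $\hat\alpha=0$. Otherwise, the terms of each row of $P/k$ still form a connected graph, so Lemma \ref{lem:mask}(i) identifies the masked terms. Then $\sigma_1$ is the minimum of $\sigma(u_k,v_k)$ over the unmasked dynamic terms.

Theorem \ref{thm:main} gives $\alpha\le\hat\alpha$, with equality if $\sigma_2=\infty$. If $\sigma\ge1$, a resonant island contains an unmasked cut dynamic term, so $\sigma_2\ge\sigma_1$ and $\alpha\ge\hat\alpha-1$. If $\sigma\le0$, this bound holds because $\hat\alpha\le1$.

Finally, a row belongs to a smallest undetectable set exactly when its deletion lowers $\alpha$ by one. Repeating this test constructs such a set.
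\end{pf}

A sensor with one private term can also be declared protected. Replace it by $m+1$ copies with independent gains, so that no attack of size at most $m$ can alter it.

\subsection{Reduction to linkings}
Let rows $1,\dots,n$ be the state equations and the other rows the sensors. Form a digraph on the rows, with an arc $v\to r$ if $r\ne v$ and $v\in\{1,\dots,n\}$ is an end of a term of row $r$. For $X\subseteq\{1,\dots,n\}$, let $\partial X$ be the set of out-neighbors of $X$ outside $X$. By Menger's theorem,
\[
\kappa(v)=\min\{|\partial X|:v\in X\}
\]
is the largest number of paths from $v$ to distinct sensors that share only $v$.

\begin{corollary}\name{Validity of the linking criterion}\label{cor:link}
Assume (A1), and let the state equations be generically regular. Suppose that each equation $v$ has a term with end $v$, and that each sensor has a term with end $0$. Then $\sigma(v,0)=\kappa(v)$. For generic $\lambda$, a set $K$ carries no perfect attack if and only if $|K|$ disjoint paths lead from $K$ to the sensors.
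\end{corollary}
\begin{pf}
Given $\pi$, let $X$ be the union of the parts not containing $0$. Each row in $\partial X$ has ends inside and outside $X$, so it is cut. Each part $Y\subseteq X$ contains a vertex whose equation is cut. Otherwise the equations in $Y$ would involve only the variables in $Y$ and would annihilate the indicator vector of $Y$, contradicting regularity. Therefore the number of cut rows outside $K$, minus $d$, is at least
\begin{equation}\label{eq:menger}
|\partial X\setminus K|-|X\cap K| .
\end{equation}
Equality holds when $X$ is split into singletons. Taking $K=\emptyset$ gives $\sigma(v,0)=\kappa(v)$.

If \eqref{eq:menger} is negative, then $\partial X\cup(K\setminus X)$ has fewer than $|K|$ vertices and meets every path from $K$ to the sensors. Conversely, if a set $Z$ has these two properties, then \eqref{eq:menger} is negative for the set $X$ reachable from $K\setminus Z$ without entering $Z$. The claim follows from Theorem \ref{thm:known}(i) and Menger's theorem.
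\end{pf}

\subsection{Limits of efficient computation}
\begin{theorem}\name{Hardness of extensions}\label{thm:hard}
Consider the computation of the generic value of $\alpha$ or of $\beta$.
\begin{enumerate}
\item It is NP-hard if the sensors are protected, and also if each sensor is exposed but installed twice with identical coefficients. This holds for $E=I$, diagonal $A$, and otherwise independent entries.
\item For network matrices without (A1), it has no polynomial-time algorithm unless the Exponential Time Hypothesis fails.
\end{enumerate}
\end{theorem}

Part (i) adapts Stockmeyer's reduction for the girth of a transversal matroid; see \cite{McC}. For (ii) we use the following result of \cite{JLMPS}. Under the Exponential Time Hypothesis, no polynomial-time algorithm finds the least number of colors whose removal disconnects an edge-colored graph.

\begin{pf}[Proof of Theorem \ref{thm:hard}]
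(i) We reduce from the existence of a $k$-clique in a graph, with $k\ge5$. Put $L=\binom k2$. Introduce one state for each edge. Use one sensor for each vertex, reading the incident edges, and $L-k-1$ sensors reading all edges. Let $C$ contain one copy of each sensor. Since $A$ is diagonal with generically distinct entries, Lemma \ref{lem:alg} gives, in the duplicated case,
\[
\beta=\min_{x\neq0}\big(\|x\|_0+2\|Cx\|_0\big),\qquad\alpha=\beta-1.
\]
In the protected case, the minimum is restricted to $Cx=0$.

The $L$ edges of a $k$-clique are read by $L-1$ sensors. So they support a nonzero $x$ with $Cx=0$, and $\beta\le L$ in both cases.

Conversely, suppose that $\|x\|_0+2\|Cx\|_0\le L$, where the support of $x$ consists of $j\ge1$ edges covering $i\ge2$ vertices. The level partition of $x$ has $d\le j$, so Lemma \ref{lem:supp}(ii) applied to $C$ gives $\|Cx\|_0\ge i+L-k-j$. It follows that $0\le L-j\le2(k-i)$. If $i<k$, then
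\[
L-j\ge\tbinom k2-\tbinom i2=\tfrac12(k-i)(k+i-1)\ge3(k-i),
\]
a contradiction. Thus $i=k$ and $j=L$, and the support is a clique.

(ii) Take an edge-colored graph on $V$ with optimum $\gamma$. Use the state equations $\lambda_v\dot x_v=0$. For each color, add $L=2n+2$ sensors, each having one static private term for every edge of that color. If $\pi$ cuts edges of exactly $j$ colors, then $Lj-n\le f_0(\pi)\le f(\pi)\le Lj+n$. The least possible $j$ is $\gamma$. By Theorems \ref{thm:known} and \ref{thm:main},
\[
L\gamma-n\le\sigma_0\le\alpha\le\beta\le L\gamma+n+1 .
\]
These intervals are disjoint for distinct $\gamma$, so either index determines $\gamma$.
\end{pf}

\begin{remark}\name{Arbitrary polytopes}
Let $E=I$ and $A=0$, attack all states, and let $C(\lambda)$ be any square matrix of affine forms. This system is generically left-invertible exactly when $\det C(\lambda)\not\equiv0$. An efficient deterministic criterion for all polytopes would thus solve symbolic determinant identity testing, which would imply unproved circuit lower bounds \cite{KI}.
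\end{remark}

\section{Illustrative examples}\label{sec:ex}
\subsection{Attacks against a power network}
Consider \eqref{eq:second} on a connected grid with at least two nodes and at least one generator. Install $p_{\rm a}\ge1$ angle meters at arbitrary nodes, and any number of frequency meters at generators. Let $\kappa_{\rm a}$ be defined as $\kappa$, using only the angle meters. For generic parameters,
\begin{equation}\label{eq:grid}
\begin{aligned}
\beta&=1+\min_v\kappa(v),\\
\alpha&=\min\Big\{\min_{g\text{ generator}}\kappa(g),\ 1+\min_v\kappa_{\rm a}(v),\ p_{\rm a}\Big\}.
\end{aligned}
\end{equation}
Indeed, Corollary \ref{cor:link} gives $\sigma=\min_v\kappa(v)\ge1$. So no term is masked, $\sigma_1=\min_g\kappa(g)$, and $\sigma_2=\infty$. The proof of the corollary also applies to $P(0)$, because some line leaves every proper nonempty subset of the grid. The only exception is the partition that has the whole grid as one part, whose static surplus is $p_{\rm a}-1$. Hence $\sigma_0=\min\{p_{\rm a}-1,\min_v\kappa_{\rm a}(v)\}$, and \eqref{eq:grid} follows.

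The middle entry for $\alpha$ is the analogue of the static index of \cite{ZGP}. The first entry shows that generator dynamics can save the attacker one component. For example, the WSSC system in \cite{PDB} is a ring of six buses, with three generators attached to alternate buses. With an angle meter at each generator, $\min_v\kappa_{\rm a}(v)=\kappa(g)=2$. Hence $\alpha=2$, although constant attacks and perfect attacks both need three components. Adding a frequency meter at each generator raises $\kappa(g)$ to $3$ and gives $\alpha=\beta=3$. Every attack on a single component then becomes identifiable.

\subsection{A masked term and a resonant island}
Consider the two equations of Example \ref{ex:index} without the sensor. The partition $\{0,1\},\{2\}$ has surplus zero and masks the only dynamic term. So $\sigma_0=0$, $\sigma_1=\infty$, and $\alpha=1$. Counting the masked term would give the wrong value $0$.

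Next, join two nodes by a resistor and a capacitor, ground the first node through a resistor, and measure it:
\[
P(s)x=\begin{bmatrix}\lambda_1x_1+(\lambda_2+\lambda_3s)(x_1-x_2)\\(\lambda_2+\lambda_3s)(x_2-x_1)\\ \lambda_4x_1\end{bmatrix}.
\]
Here $\sigma_0=\sigma_1=1$. The first two rows form a resonant island of $\{0,1\},\{2\}$, so $\sigma_2=1$ and $\alpha=0$. Indeed, $P(-\lambda_2/\lambda_3)$ annihilates $x=(0,1)$. Thus the third entry in \eqref{eq:main} is needed.

\section{Conclusion}\label{sec:concl}
For structured descriptor systems and Laplacian networks, we have expressed the generic size of the smallest undetectable attack through partitions of the state variables, with and without knowledge of the initial state. The formulas correct the linking criterion and, under (A1), replace the enumeration of attack sets by submodular minimization.

Some questions remain. With dynamic reciprocal terms, we do not know whether the last unit of uncertainty in Theorem \ref{thm:alg} can be removed in polynomial time. We have treated prescribed targets only for a known initial state, and we have not determined whether a smallest attack can be chosen to be destabilizing. Pumps, valves, and injection meters share parameters in ways that lie outside our model.

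\end{document}
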